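\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\PGD}{P_{\mathrm{GD}}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}

\begin{document}

\title{Rapid mixing beyond uniqueness without a Bochner identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Chen, Chen, Yin, and Zhang found a matrix condition under which Glauber dynamics on a downward-closed set family mixes rapidly. It covers the hard-core model on random regular graphs far past the uniqueness threshold. G\"obel, Jenssen, Michelen, Pappik, Perkins, and Schiller reproved the criterion by the Bochner method. We give a simpler proof, with the same hypothesis and the same spectral gap. We order the ground set and write a test function as a discrete stochastic integral whose integrand at each element depends only on earlier elements. One summation by parts expresses the variance through the matrix in the hypothesis, and Cauchy--Schwarz then gives the Poincar\'e inequality. The proof needs no squared generator, second differences, or conditioned chains.
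\end{abstract}

\maketitle

\section{Introduction}

The \emph{Glauber dynamics} samples from a distribution on subsets of a finite set by repeatedly resampling the status of one random element. Its convergence has been studied especially closely for the \emph{hard-core model} on a graph $G$ at activity $\lambda>0$, which gives each independent set $\sigma$ the probability
\[
\mu_{G,\lambda}(\sigma)=\frac{\lambda^{|\sigma|}}{Z_G(\lambda)},
\]
where $Z_G(\lambda)$ is the normalizing constant.

On graphs of maximum degree $\Delta\geq3$, the worst case is governed by the tree uniqueness threshold $\lambda_c(\Delta)\sim e/\Delta$. Below it one can sample efficiently~\cite{Wei06}, and the Glauber dynamics does so~\cite{ALO20,CLV21}. Above it the dynamics can take exponential time~\cite{MWW09}, and sampling becomes computationally hard~\cite{Sly10,SS14}. Random regular graphs behave better. Chen, Chen, Chen, Yin, and Zhang~\cite{CCCYZ} proved rapid mixing on them for $\lambda$ up to order $\Delta^{-1/2}$. They derived this from a criterion for general downward-closed families, which they proved through a trickle-down theorem for field dynamics.

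G\"obel, Jenssen, Michelen, Pappik, Perkins, and Schiller~\cite{GJMPPS} gave a much shorter proof of the criterion. It is the closest work to this note, and we use their formulation. Adapting an argument of Kondratiev, Kuna, and Ohlerich~\cite{KKO13}, they recast the spectral gap of the generator $L$ as the inequality $L^2\succeq-\delta L$. They integrate by parts, introduce a conditioned chain for each element, and prove a commutator identity relating these chains to $L$. A second integration by parts, for the conditioned chains, exposes a sum of squares of second differences, which is then discarded. One can also reach this sum of squares through the general Bochner-type identity of Boudou, Caputo, Dai~Pra, and Posta~\cite[Section~2]{BCDP06}. The method has since been applied to down-up walks by Chen and Liu~\cite{CL26} and extended to block dynamics by Leake and Li~\cite{LL26}.

We show that the first integration by parts is the only one of these steps that is needed. In effect, the Bochner method writes a mean-zero function as the divergence of a gradient, and the work lies in showing that the resulting second-order term has the right sign. But a Poincar\'e inequality only asks for \emph{some} vector field of small norm with the given divergence. We order the ground set and use a \emph{predictable} field, whose $v$th component depends only on the elements before $v$. For such a field the second-order term never arises. A suitable field exists by a dimension count: there is one free parameter for each nonempty configuration.

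The ingredients have classical antecedents. The integration by parts formula is the discrete Georgii--Nguyen--Zessin identity~\cite{NZ79}, and is a form of~\cite[Lemma~2.1]{GJMPPS}. Our divergences are known in spatial statistics as innovations, and their variance was computed by Baddeley, M{\o}ller, and Pakes~\cite{BMP08}. Predictable representations are a standard route to functional inequalities on Wiener and Poisson space~\cite{CHL97,Wu00}. Flint, Privault, and Torrisi~\cite{FPT19} followed that route for point processes with a Papangelou intensity, under a different hypothesis. Using a triangular field in place of a gradient is also reminiscent of Knothe's map~\cite{Kno57}. What appears to be new is to combine predictable integrands with birth rates that depend on the \emph{whole} configuration. The increments are then no longer orthogonal, but their correlations are exactly what the criterion of~\cite{CCCYZ} controls.

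\subsection*{Main results}

Let $V=\{1,\dots,n\}$, and let $\X$ be a nonempty family of subsets of $V$ that is closed under taking subsets. Let $\mu$ be a probability distribution on the subsets of $V$ whose support is $\X$. For $\sigma\subseteq V$ define the birth rates
\[
r_v(\sigma)=
\begin{cases}
\mu(\sigma\cup\{v\})/\mu(\sigma)&\text{if }v\notin\sigma\text{ and }\sigma\cup\{v\}\in\X,\\
0&\text{otherwise.}
\end{cases}
\]
A step of the Glauber dynamics $\PGD$ chooses $v\in V$ uniformly and resamples whether $v\in\sigma$ from $\mu$ conditioned on $\sigma\setminus\{v\}$. The mixing time $\Tmix(\PGD)$ is the least $t$ such that $d_{\mathrm{TV}}(\PGD^t(\sigma,\cdot),\mu)<1/4$ for every $\sigma\in\X$.

We begin with the hard-core result, which is~\cite[Theorem~1.2]{CCCYZ} and~\cite[Theorem~1.1]{GJMPPS}.

\begin{theorem}\label{thm:hc}
Let $G$ be a graph on $n$ vertices whose adjacency matrix $A_G$ has least eigenvalue $\lambda_{\min}(A_G)$. If $\lambda>0$ and $\delta\in(0,1)$ satisfy $\lambda\,(-\lambda_{\min}(A_G)-1)\leq1-\delta$, then the Glauber dynamics for $\mu_{G,\lambda}$ has
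\[
\Tmix(\PGD)=O\!\left(\frac{(1+\lambda)n^2}{\delta}\log\Bigl(1+\lambda+\frac1\lambda\Bigr)\right).
\]
\end{theorem}

For $\lambda\leq1/2$ this is $O(\frac{n^2}{\delta}\log\frac1\lambda)$, the form given in those papers. We have written the bound so that it also makes sense for $\lambda$ near or above $1$. For $\lambda>1/2$ it is $O(n^2/\delta)$ unless $G$ is a disjoint union of cliques, since an induced three-vertex path forces $\lambda_{\min}(A_G)\leq-\sqrt2$ and hence $\lambda\leq1+\sqrt2$.

For fixed $\Delta\geq3$, a random $\Delta$-regular graph has $\lambda_{\min}(A_G)\geq-2\sqrt{\Delta-1}-o(1)$ with high probability~\cite{Fri08}. The theorem then applies, with $\delta/2$ in place of $\delta$, whenever $\lambda\leq(1-\delta)/(2\sqrt{\Delta-1}-1)$.

The general criterion concerns the continuous-time Glauber dynamics, whose generator acts on functions $f:2^V\to\R$ by
\[
Lf(\sigma)=\sum_{v\notin\sigma}r_v(\sigma)\bigl(f(\sigma\cup\{v\})-f(\sigma)\bigr)+\sum_{v\in\sigma}\bigl(f(\sigma\setminus\{v\})-f(\sigma)\bigr).
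\]
Write $\langle f,g\rangle_\mu=\E_\mu[fg]$. The following is~\cite[Theorem~1.2]{GJMPPS}, the spectral gap form of~\cite[Theorem~1.9]{CCCYZ}.

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1)$, and assume that for each $\sigma\in\X$ the $V\times V$ matrix
\[
M_\sigma(u,v)=(1-\delta)r_v(\sigma)\one_{u=v}-r_v(\sigma)\bigl(r_u(\sigma\cup\{v\})-r_u(\sigma)\bigr)
\]
is positive semidefinite. Then the spectral gap of $L$ is at least $\delta$. That is,
\[
\delta\Var_\mu(f)\leq\langle f,-Lf\rangle_\mu\qquad\text{for all }f:2^V\to\R.
\]
\end{theorem}

The matrix $M_\sigma$ is always symmetric: for $u\neq v$, the product $r_v(\sigma)r_u(\sigma\cup\{v\})$ equals $\mu(\sigma\cup\{u,v\})/\mu(\sigma)$ if $u,v\notin\sigma$, and is zero otherwise.

The passage to mixing times is standard, and we follow~\cite{CCCYZ,GJMPPS}. Put $r_{\max}=\max_{v,\sigma}r_v(\sigma)$ and $\mu_{\min}=\min_{\sigma\in\X}\mu(\sigma)$. Both chains are reversible for $\mu$. For $v\notin\sigma$, the transition probabilities of $\PGD$ between $\sigma$ and $\sigma\cup\{v\}$ are the corresponding rates of $L$ divided by $n(1+r_v(\sigma))$. Comparing Dirichlet forms, Theorem~\ref{thm:main} gives $\PGD$ a spectral gap of at least $\gamma=\delta/((1+r_{\max})n)$. As an average of orthogonal projections, $\PGD$ has no negative eigenvalues. A reversible chain with these two properties is within total variation distance $e^{-\gamma t}/\mu_{\min}$ of $\mu$ after $t$ steps~\cite[proof of Theorem~12.4]{LP17}. Hence
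\begin{equation}\label{eq:mix}
\Tmix(\PGD)\leq1+\frac{(1+r_{\max})n}{\delta}\log\frac{4}{\mu_{\min}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hc}]
Given an independent set $\sigma$, let $U$ be the set of vertices that are neither in $\sigma$ nor adjacent to it. The matrix $M_\sigma$ vanishes outside $U\times U$. On $U\times U$ it agrees with $\lambda\bigl((1-\delta+\lambda)I+\lambda A_G\bigr)$, which is positive semidefinite by the assumption on $\lambda$. So $M_\sigma$ is positive semidefinite and~\eqref{eq:mix} holds. Finally $r_{\max}\leq\lambda$, and $Z_G(\lambda)\leq(1+\lambda)^n$ gives $1/\mu_{\min}\leq(1+\lambda+1/\lambda)^n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

For $v\in V$ and $\sigma\subseteq V$ put
\[
D_vf(\sigma)=f(\sigma\cup\{v\})-f(\sigma\setminus\{v\}),
\qquad
\xi_v(\sigma)=\one_{v\in\sigma}-r_v(\sigma).
\]
We say that a function $g$ \emph{does not depend on $v$} if $D_vg=0$. Our one tool is summation by parts.

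\begin{lemma}\label{lem:ibp}
If $f,g:2^V\to\R$ and $g$ does not depend on $v$, then $\E_\mu[g\,\xi_vf]=\E_\mu[g\,r_vD_vf]$.
\end{lemma}

\begin{proof}
For $v\notin\sigma$ we have $\mu(\sigma)r_v(\sigma)=\mu(\sigma\cup\{v\})$. So both sides equal
\[
\sum_{\sigma\not\ni v}\mu(\sigma\cup\{v\})\,g(\sigma)\bigl(f(\sigma\cup\{v\})-f(\sigma)\bigr).\qedhere
\]
\end{proof}

For a family $h=(h_v)_{v\in V}$ of functions on $2^V$, define
\[
J(h)=\sum_{v}h_v\xi_v,
\qquad
\|h\|^2=\sum_{v}\E_\mu[r_vh_v^2].
\]
By definition $-Lf=\sum_v(D_vf)\xi_v$, so Lemma~\ref{lem:ibp} with $g=D_vf$ gives the usual formula $\langle f,-Lf\rangle_\mu=\|Df\|^2$, where $Df=(D_vf)_{v\in V}$.

Call $h$ \emph{predictable} if each $h_v(\sigma)$ is a function of $\sigma_{<v}=\sigma\cap\{1,\dots,v-1\}$ alone.

\begin{lemma}\label{lem:pred}
Under the hypothesis of Theorem~\ref{thm:main}, every predictable $h$ satisfies
\[
\E_\mu[J(h)]=0\qquad\text{and}\qquad\E_\mu[J(h)^2]\geq\delta\|h\|^2.
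\]
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:ibp} with $f=1$ and $g=h_v$, summed over $v$. If $u\leq v$, then $h_uh_v$ does not depend on $v$. Lemma~\ref{lem:ibp} with $f=\xi_u$ and the definition of $M_\sigma$ therefore give
\[
\E_\mu[h_uh_v\,\xi_v\xi_u]
=\E_\mu[h_uh_v\,r_v(\one_{u=v}-D_vr_u)]
=\E_\mu\bigl[h_uh_v\bigl(M_\sigma(u,v)+\delta r_v\one_{u=v}\bigr)\bigr].
\]
The outer expressions are symmetric in $u$ and $v$, so they agree for all $u,v$. Now sum over $u$ and $v$, and use that $M_\sigma$ is positive semidefinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $a:\X\setminus\{\varnothing\}\to\R$, extended by zero to $2^V$, define a predictable family by $h^a_v(\sigma)=a(\sigma_{<v}\cup\{v\})$. If $a(\tau)\neq0$, then the term with $v=\max\tau$ and $\sigma=\tau\setminus\{v\}$ shows that $\|h^a\|^2\geq\mu(\tau)a(\tau)^2>0$. By Lemma~\ref{lem:pred}, $a\mapsto J(h^a)|_{\X}$ is therefore an injective linear map into the space of mean-zero functions on $\X$. Both spaces have dimension $|\X|-1$, so the map is onto.

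Thus for any $f$ there is a predictable $h$ with $f-\E_\mu f=J(h)$ on $\X$. By Lemma~\ref{lem:ibp}, Cauchy--Schwarz, and Lemma~\ref{lem:pred},
\[
\Var_\mu(f)=\E_\mu[J(h)f]=\sum_v\E_\mu[r_vh_vD_vf]\leq\|h\|\,\|Df\|\leq\sqrt{\Var_\mu(f)/\delta}\;\|Df\|.
\]
Hence $\delta\Var_\mu(f)\leq\|Df\|^2=\langle f,-Lf\rangle_\mu$.
\end{proof}

\begin{remark*}
The following comparison with the Bochner method is not used above. Suppose only that each $h_v$ does not depend on $v$. For $u\neq v$, summing over the four states of the pair $u,v$ gives
\[
\E_\mu[h_uh_v\,\xi_u\xi_v]=\E_\mu[h_uh_vM_\sigma(u,v)]+\E_\mu\bigl[r_v(\sigma)r_u(\sigma\cup\{v\})\,(D_uh_v)(D_vh_u)\bigr].
\]
For $h=Df$ we have $J(h)=-Lf$, and the last terms add up to the sum of squares discarded in~\cite{GJMPPS}. For predictable $h$, one of $D_uh_v$ and $D_vh_u$ is identically zero, which is why we never had to compute this term.
\end{remark*}

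\end{document}
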